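\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\fm}{{\mathfrak m}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\crk}{\operatorname{cr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[The cactus rank of a general form]{Compressed Gorenstein algebras and the cactus rank of a general form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cactus rank of a form is the least length of a finite scheme apolar to it. Bernardi and Ranestad bounded the cactus rank of a general form of degree $d$ in $n+1$ variables by the length of a compressed Gorenstein algebra. They raised the question of whether this bound is sharp when it is smaller than the Waring rank.

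We show that it is sharp for cubics: a general cubic has cactus rank $2n+2$ for every $n\ge 8$. It is also sharp in each odd degree once $n$ is large. In even degree $d\ge4$ it is never sharp, because of relatively compressed algebras. Nevertheless, it is asymptotically sharp as $d\to\infty$ for every fixed $n\ge4$.

The lower bounds come from using Gorenstein duality to count the parameters of local Gorenstein algebras of given length. The same count shows that for $n\ge4$ the Gorenstein locus in the Hilbert scheme of $\ell$ points of $\mathbb A^n$ has dimension at most $(2^{n-1}-1)\ell$, and that this constant is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over $\CC$. By apolarity, a form of degree $d$ in $n+1$ variables is the same thing as a linear functional on $H^0(\PP^n,\cO(d))$. We put $N_i=\binom{n+i}{n}$.

\begin{definition}
The \emph{cactus rank} of a form $F$ of degree $d$ is the least length of a finite scheme $Z\subset\PP^n$ such that $F$ vanishes on $(I_Z)_d$. We denote the cactus rank of a general form by $\crk(n,d)$.
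\end{definition}

This invariant was introduced by Iarrobino and Kanev \cite{IK} under the name of scheme length. If $Z$ is required to be reduced then one obtains the Waring rank. Its generic value for $d\ge3$ is $\lceil N_d/(n+1)\rceil$, with four exceptions, by the theorem of Alexander and Hirschowitz \cite{AH1}. The corresponding problem for the cactus rank has remained open. It matters because the usual determinantal equations of secant varieties vanish on all forms of the corresponding cactus rank \cite{BB}, \cite{Gal}. Thus $\crk(n,d)$ limits the lower bounds that such equations can prove (see also \cite{EGOW}).

Finite Gorenstein schemes are smoothable if $n\le3$ (cf.\ \cite{BB}) or if their length is at most $13$ \cite{CJN}, and in these ranges the two generic ranks agree. Bernardi and Ranestad \cite{BR} discovered that in general they do not. Together with the catalecticant bound, their result says that
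\begin{equation}\label{known}
N_{\lfloor d/2\rfloor}\ \le\ \crk(n,d)\ \le\ b(n,d):=N_{\lfloor d/2\rfloor}+N_{\lfloor (d-1)/2\rfloor}.
\end{equation}
They raised the question of whether $\crk(n,d)=b(n,d)$ when $b(n,d)$ is smaller than the generic Waring rank. The first case is that of cubics with $n\ge8$. Young flattenings \cite{LO} improve the lower bound in odd degree. Lower bounds for the dimensions of cactus varieties of cubics are given in \cite{BJMR}, and the case of length $14$ is described in \cite{GMR}. (To our recollection, values of $\crk(n,3)$ were announced in an early version of \cite{BJMR}, but are not claimed in the published one.) We know of no published determination of $\crk(n,d)$ in a case where it differs from the Waring rank. The difficulty is that one has to bound the dimensions of \emph{all} families of local Gorenstein algebras, which are far from being classified.

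Our results are related to the work of Migliore, Mir\'o-Roig and Nagel \cite{MMN} on relatively compressed algebras. They consider Gorenstein algebras that are as large as possible subject to containing given forms in their ideal. The Hilbert function and the resolution of such an algebra are controlled below the middle degree, and duality reflects this information to the other half. Algebras of this kind give our upper bound in even degree. For the lower bounds we apply Gorenstein duality to a monomial basis of an arbitrary local Gorenstein algebra, and we show that all of its parameters are accounted for by the lower half of that basis.

In Section \ref{sec-upper} we show that for $k\ge2$
\[
\crk(n,2k)\le b(n,2k)-c\qquad\text{whenever } \binom{c+1}{2}\le n
\]
(Proposition \ref{even}). So the question of Bernardi and Ranestad has a negative answer in every even degree $d\ge 4$. Section \ref{sec-dual} contains the duality argument. In Section \ref{sec-large} we deduce that $\crk(n,d)\ge 2^{1-n}N_d$ for all $n\ge4$ and all $d$. It follows that
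\[
\crk(n,d)\sim b(n,d)\sim \frac{d^n}{2^{n-1}\,n!}\qquad (n\ge4 \text{ fixed},\ d\to\infty)
\]
(Theorem \ref{asymptotic}), which removes the gap of a factor of two in \eqref{known}. We extend this to all smooth projective varieties of dimension at least four, and we find the asymptotic dimension of the Gorenstein locus of the Hilbert scheme of points.

The last two sections give exact values. In Section \ref{sec-cubic} we settle the case of cubics for every $n$. In particular,
\[
\crk(n,3)=2n+2\qquad\text{for all } n\ge8
\]
(Theorem \ref{cubic}). In Section \ref{sec-odd} we prove that, for every $k\ge1$,
\[
\crk(n,2k+1)=2\binom{n+k}{k}\qquad\text{for all sufficiently large } n
\]
(Theorem \ref{odd}). We do not determine $\crk(n,d)$ for all pairs $(n,d)$; see Remark \ref{open}.

\section{Relatively compressed algebras and upper bounds for the cactus rank}\label{sec-upper}

\begin{notation}
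Let $R=\CC[x_1,\dots,x_n]$ and $\fm=(x_1,\dots,x_n)$, with $\fm^i=R$ for $i\le0$. A \emph{local functional} is a linear map $f\colon R\to\CC$ that vanishes on a power of $\fm$. We put
\[
\Ann(f)=\{a\in R \mid f(aR)=0\},\qquad \ell(f)=\dim_\CC R/\Ann(f).
\]
Thus $\ell(f)$ is the rank of the symmetric bilinear form $(a,b)\mapsto f(ab)$. The algebras $R/\Ann(f)$ with $f\neq0$ are precisely the Artinian Gorenstein quotients of $R$ supported at $\fm$. For $\ell\ge1$ let $V_\ell$ be the set of local functionals with $\ell(f)=\ell$. It is a locally closed subset of $(R/\fm^\ell)^*$.
\end{notation}

A point $p$ in an affine chart of $\PP^n$ and a local functional $f$ define a form $F_{p,f}$. Its value on a section of $\cO(d)$ is obtained by applying $f$ to the Taylor expansion of the section at $p$.

\begin{lemma}\label{count}
A form has cactus rank at most $r$ if and only if it is a sum $\sum F_{p_i,f_i}$ with $\sum\ell(f_i)\le r$. If $\crk(n,d)\le r$ then there are positive integers $\ell_i$ such that
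\[
\sum_i\ell_i\le r\qquad\text{and}\qquad \sum_i\,(n+\dim V_{\ell_i})\ge N_d.
\]
\end{lemma}

\begin{proof}
If $F$ vanishes on $(I_Z)_d$ then it is induced by a functional on $H^0(\cO_Z(d))$. Decomposing $Z$ into connected components $Z_i$ gives $F=\sum F_{p_i,f_i}$, where $\Ann(f_i)$ contains the ideal of $Z_i$. Conversely, given such a sum, take for $Z$ the union of the schemes defined by $\Ann(f_i)$ at $p_i$.

Hence the forms of cactus rank at most $r$ make up a finite union of images of varieties $\prod_i(\mathbb A^n\times V_{\ell_i})$ with $\sum \ell_i\le r$. If this union is dense then one of these varieties has dimension at least $N_d$.
\end{proof}

A bilinear form that vanishes on a product of two subspaces has rank at most the sum of their codimensions. So for ideals $I,J\subset R$ of finite colength,
\begin{equation}\label{IJ}
f(IJ)=0\quad\Longrightarrow\quad \ell(f)\le\dim_\CC R/I+\dim_\CC R/J.
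\end{equation}

\begin{example}\label{BRbound}
We recall the construction of \cite{BR}. Choose affine coordinates centered at a point $p$, and identify $H^0(\cO(d))$ with $R_{\le d}$. Any form $F$ extends to a local functional $f$ that is zero on $\fm^{d+1}$, and $F=F_{p,f}$. Applying \eqref{IJ} to $I=\fm^{\lfloor d/2\rfloor+1}$ and $J=\fm^{\lceil d/2\rceil}$ gives $\ell(f)\le b(n,d)$. This is the length of a compressed Gorenstein algebra of socle degree $d$ \cite{I1}.
\end{example}

A Gorenstein algebra of socle degree $2k$ that is relatively compressed with respect to a general complete intersection of $c$ forms of degree $k$ has length $b(n,2k)-c$ (cf.\ \cite{MMN}, Section 3). We now show that this smaller length can be reached by moving $p$.

\begin{proposition}\label{even}
Let $k\ge2$, $c\ge 1$ and $\binom{c+1}{2}\le n$. Then every form of degree $2k$ in $n+1$ variables has cactus rank at most $b(n,2k)-c$.
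\end{proposition}

\begin{proof}
Let $\mathcal E$ be the vector bundle on $\PP^n$ whose fiber at $p$ is the space of sections of $\cO(k)$ vanishing to order $k$ at $p$. Differentiation in the direction of $p$ gives an exact sequence
\[
0\to\mathcal E\to \cO^{N_k}\to \cO(1)^{N_{k-1}}\to0.
\]
So the total Chern class of $\mathcal E^*$ is $(1-h)^{-N_{k-1}}$, where $h$ is the hyperplane class.

A form $F$ defines the symmetric bilinear form $(a,b)\mapsto F(ab)$ on $\mathcal E$. Suppose that its corank is less than $c$ at every point. Then the class of the corank $c$ locus vanishes. By \cite{HT} or \cite{JLP} this class is
\[
2^c\det\bigl(c_{c+1-2i+j}(\mathcal E^*)\bigr)_{1\le i,j\le c}.
\]
By the Jacobi--Trudi formula, the determinant is $h^{\binom{c+1}2}$ times the dimension of the Schur module of shape $(c,c-1,\dots,1)$ of a vector space of dimension $N_{k-1}$. This is non-zero because $c\le \binom{c+1}2\le n<N_{k-1}$, a contradiction.

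Hence, in coordinates centered at a suitable point $p$, there are independent forms $q_1,\dots,q_c\in R_k$ with $F(q_iR_k)=0$. Extend $F$ to $f$ as in Example \ref{BRbound}, and apply \eqref{IJ} to $I=(q_1,\dots,q_c)+\fm^{k+1}$ and $J=\fm^k$.
\end{proof}

\section{Duality and the free coefficients of a Gorenstein algebra}\label{sec-dual}

By Lemma \ref{count}, lower bounds for $\crk(n,d)$ follow from upper bounds for $\dim V_\ell$. In this section we reduce the latter to counting monomials.

\begin{notation}
We order the monomials of $R$ first by degree and then lexicographically, with $x_1>\dots>x_n>1$. The successor of a monomial $u$ is denoted by $u^+$.

Let $f\ne0$ be a local functional. For monomials $u,v$ let $r(u,v)$ be the rank of the matrix $(f(u'v'))_{u'\ge u,\,v'\ge v}$, and put
\[
\epsilon(u,v)=r(u,v)-r(u^+,v)\in\{0,1\}.
\]
Thus $\epsilon(u,v)=0$ if and only if there is a polynomial $a$ such that
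\begin{equation}\label{witness}
a=u+(\text{larger monomials})\qquad\text{and}\qquad f(av')=0\ \text{ for all } v'\ge v.
\end{equation}
In particular, $\epsilon(u,v)$ is non-increasing in $v$, and it is zero for large $v$. Let $D=\{u\mid\epsilon(u,1)=1\}$. For $u\in D$, let $u^*$ be the largest $v$ with $\epsilon(u,v)=1$, and put $s(u)=uu^*$. We call $(D,*)$ the \emph{pattern} of $f$. It determines the function $\epsilon$.
\end{notation}

Note that $1\in D$, and that $1^*$ is the largest monomial on which $f$ does not vanish.

\begin{lemma}\label{involution}
\begin{itemize}
\item[(i)] $|D|=\ell(f)$, and $u\mapsto u^*$ is an involution of $D$.
\item[(ii)] If $u'\in D$ and $u$ divides $u'$, then $u\in D$ and $s(u)\ge s(u')$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $|D|=\sum_u\epsilon(u,1)=r(1,1)=\ell(f)$. The statement ``$u\in D$ and $u^*=v$'' is equivalent to
\[
r(u,v)-r(u^+,v)-r(u,v^+)+r(u^+,v^+)=1,
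\]
which is symmetric in $u$ and $v$. This proves (i).

For (ii), write $u'=tu$ and $v=(u')^*$. If $a$ satisfied \eqref{witness} for the pair $(u,tv)$, then $ta$ would satisfy it for the pair $(u',v)$, which is impossible. Hence $u\in D$ and $u^*\ge tv$.
\end{proof}

Counting the $u\in D$ according to the degrees of $u$ and $u^*$ gives Iarrobino's symmetric decomposition of the Hilbert function \cite{I2}. The involution is a monomial refinement of it.

\begin{definition}
A monomial $w$ is \emph{free} for a pattern if for every factorization $w=uv$ we have $\epsilon(u,v)=1$ or $\epsilon(v,u)=1$. Equivalently, in every factorization at least one of the two factors $t$ satisfies $t\in D$ and $s(t)\ge w$. We denote the set of free monomials by $P$, and the set of those of degree $j$ by $P_j$.
\end{definition}

By Lemma \ref{involution}(ii), a free monomial is at most $s(1)=1^*$. We will often use the following immediate consequence of the definition:
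\begin{equation}\label{cofactor}
uv\in P,\ v\notin D\quad\Longrightarrow\quad u\in D\ \text{ and }\ u^*\ge v.
\end{equation}

The next argument is the one that underlies the Berlekamp--Massey--Sakata algorithm \cite{Sak} and Feng--Rao decoding \cite{FR}. There the values of a functional are read in increasing order. Since $f$ is local we can read them in decreasing order, and this is what will make only half of $D$ count.

\begin{proposition}\label{determined}
Two local functionals that have the same pattern and agree on its free monomials are equal.
\end{proposition}

\begin{proof}
Let $f\neq f'$ have the same pattern, and let $w$ be the largest monomial on which they differ. Suppose that $w$ is not free, so that $w=uv$ with $\epsilon(u,v)=\epsilon(v,u)=0$. Choose $a$ as in \eqref{witness} for $f$ and $(u,v)$, and choose $b$ as in \eqref{witness} for $f'$ and $(v,u)$. Then $f(ab)=0=f'(ab)$. Since $ab=w+(\text{larger monomials})$, we get $f(w)=f'(w)$, a contradiction.
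\end{proof}

\begin{example}
For a general $f\in(R/\fm^{d+1})^*$ the monomial $1^*$ has degree $d$, so $|P|\le N_d$. Such functionals depend on $N_d$ parameters. Hence Proposition \ref{determined} counts the parameters of compressed algebras exactly.
\end{example}

For $j\ge0$ put $D^j=\{u\in D\mid\deg s(u)\ge j\}$. This set is closed under taking divisors, and $D^0=D$. Every factorization of a free monomial of degree $j$ has a factor in $D^j$. We call a pattern \emph{stable} if each $D^j$ is also closed under replacing a factor $x_b$ by $x_a$ with $a<b$.

\begin{corollary}\label{stable}
For every $\ell\ge1$ there is a stable pattern with $|D|=\ell$ and $\dim V_\ell\le|P|$.
\end{corollary}

\begin{proof}
Take a component of $V_\ell$ of maximal dimension. Only finitely many of the ranks $r(u,v)$ can be non-zero on it, so the pattern is constant on a dense open subset $U$. By Proposition \ref{determined}, $U$ maps injectively to $\CC^{P}$. It remains to show that this pattern is stable.

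For $f\in U$ let $J_j(f)$ be the homogeneous ideal whose component of degree $i$ consists of the degree $i$ parts of the polynomials $a\in\fm^i$ with $f(a\fm^{j-i})=0$. By \eqref{witness}, the monomials outside $D^j$ are exactly the smallest monomials of the non-zero forms in $J_j(f)$. In other words, they span the initial ideal of $J_j(f)$ for the reverse lexicographic order with $x_n>\dots>x_1$.

The connected group $GL_n$ preserves every component of $V_\ell$. So for general $g\in GL_n$ we have $gf\in U$, and $J_j(gf)=gJ_j(f)$. Thus the complement of $D^j$ spans a generic initial ideal. In characteristic zero this ideal is strongly stable, by Galligo's theorem (\cite{Eis}, Section 15.9), which is the assertion.
\end{proof}

We now fold $D$ onto its lower half. Let $\Delta_j$ be the set of monomials of degree $\lfloor j/2\rfloor$ in $D^j$. So a monomial $u\in D$ of degree $i$ lies in $\Delta_{2i}$ if $\deg u^*\ge i$, and it lies in $\Delta_{2i+1}$ if $\deg u^*>i$. Applying the involution to the sets $\Delta_{2i+1}$, we get for every $m\ge0$
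\begin{equation}\label{fold}
\sum_{j\ge 2m}|\Delta_j|=\bigl|\{u\in D\mid \deg u\ge m,\ \deg u^*\ge m\}\bigr|.
\end{equation}

We write monomials with weakly decreasing indices. We say that $v=x_{b_1}\cdots x_{b_i}$ \emph{interlaces} $u=x_{a_1}\cdots x_{a_i}$ if $a_1\ge b_1\ge a_2\ge\dots\ge a_i\ge b_i$. Such a pair is determined by its product; these are the sorted pairs of \cite{Stu}, Chapter 14.

\begin{lemma}\label{interlace}
Consider a stable pattern. Let $w=x_{g_1}\cdots x_{g_j}$ be free, with $j\ge1$. Put $i=\lfloor j/2\rfloor$, and set $g_{2i+1}=1$ if $j$ is even. Then
\[
u=x_{g_2}x_{g_4}\cdots x_{g_{2i}}\qquad\text{and}\qquad v=x_{g_3}x_{g_5}\cdots x_{g_{2i+1}}
\]
lie in $\Delta_j$, and $v$ interlaces $u$. Consequently $|P_j|\le n|\Delta_j|^2$ for all $j\ge 0$, and $|P|\le n|D|^2$.
\end{lemma}

\begin{proof}
One of $u$ and $w/u$ lies in $D^j$. Now $u$ is obtained from the divisor $x_{g_1}x_{g_3}\cdots x_{g_{2i-1}}$ of $w/u$ by lowering indices. So $u\in D^j$ in both cases. Clearly $v$ interlaces $u$, and hence $v\in D^j$. For given $j\ge1$ the triple $(g_1,u,v)$ determines $w$. This gives the bound for $|P_j|$, which is trivial if $j=0$. The last assertion follows from \eqref{fold} with $m=0$.
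\end{proof}

\section{Forms of large degree and the dimension of the Gorenstein locus}\label{sec-large}

\begin{proposition}\label{linear}
If $n\ge4$ then $n+\dim V_\ell\le 2^{n-1}\ell$ for all $\ell\ge1$.
\end{proposition}

\begin{proof}
By Corollary \ref{stable} it suffices to bound $n+|P|$ for a pattern with $|D|=\ell$. Let $p$ be the number of $u\in D$ with $u<u^*$, and let $q$ be the number with $u=u^*$. Then $\ell=2p+q$.

Write a free monomial as $w=u^2t$ with $t$ squarefree. The monomial $u$ divides both factors of $w=u\cdot ut$. So Lemma \ref{involution}(ii) gives $u\in D$ and $s(u)\ge w$, that is, $u^*\ge ut$. Thus $u\le u^*$, and equality forces $t=1$. It follows that
\[
|P|\le 2^np+q=2^{n-1}\ell-(2^{n-1}-1)q.
\]
This proves the claim if $q\ge1$.

If $q=0$, choose $u$ of maximal degree with $u<u^*$. Suppose that $u^2t$ is free with $\deg t\ge3$. Write $t=t_1t_2$ with $t_1,t_2\neq 1$. The factorization $ut_1\cdot ut_2$ shows that for some variable $x$ we have $ux\in D$ and $s(ux)\ge u^2t>(ux)^2$. This contradicts the choice of $u$. Hence at least $\binom n3\ge n$ of the $2^np$ monomials counted above are not free.
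\end{proof}

\begin{theorem}\label{asymptotic}
Let $n\ge4$. Then for all $d\ge 1$ we have
\[
2^{1-n}N_d\le\crk(n,d)\le b(n,d).
\]
In particular, $\crk(n,d)=\dfrac{d^n}{2^{n-1}n!}+O(d^{n-1})$ as $d\to\infty$.
\end{theorem}

\begin{proof}
Combine Lemma \ref{count}, Proposition \ref{linear} and Example \ref{BRbound}. Both bounds are equal to $2(d/2)^n/n!+O(d^{n-1})$.
\end{proof}

The argument is local, so it applies more generally. If $L$ is a very ample line bundle on a smooth projective variety $X$, let $\crk(X,L)$ be the least length of a finite scheme $Z\subset X$ such that a given general functional on $H^0(X,L)$ vanishes on $H^0(X,\mathcal I_Z\otimes L)$.

\begin{corollary}\label{anyX}
Let $X$ be a smooth projective variety of dimension $n\ge4$ and let $L$ be very ample. Then $\crk(X,L)\ge2^{1-n}h^0(X,L)$, and
\[
\lim_{d\to\infty}\frac{\crk(X,L^d)}{h^0(X,L^d)}=2^{1-n}.
\]
\end{corollary}

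\begin{proof}
Cover $X$ by finitely many open sets that carry \'etale coordinates and a trivialization of $L$. Using them in place of the affine charts, the proof of Lemma \ref{count} applies with $h^0(X,L)$ in place of $N_d$. Proposition \ref{linear} then gives the lower bound.

Now fix $j$. By the asymptotic vanishing theorem of \cite{AH2}, for $d\gg0$ the restriction of $H^0(X,L^d)$ to any general union of points of multiplicity $j+1$ has maximal rank. For $m=\lceil h^0(X,L^d)/N_j\rceil$ points it is therefore injective. So every functional is a sum of $m$ local functionals that vanish on $\fm^{j+1}$. By Example \ref{BRbound} we get $\crk(X,L^d)\le m\,b(n,j)$. Finally, $b(n,j)/N_j\to2^{1-n}$ as $j\to\infty$.
\end{proof}

\begin{corollary}
Let $n\ge4$ and let $H_\ell$ be the locus of Gorenstein schemes in the Hilbert scheme of $\ell$ points of $\mathbb A^n$. Then
\[
\dim H_\ell\le(2^{n-1}-1)\ell\qquad\text{and}\qquad\lim_{\ell\to\infty}\frac{\dim H_\ell}{\ell}=2^{n-1}-1.
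\]
\end{corollary}

\begin{proof}
The functionals with the same annihilator as $f$ form a dense open subset of $(R/\Ann(f))^*$. So the tuples $(p_i,f_i)$, with distinct points $p_i$ and $\sum\ell(f_i)=\ell$, cover $H_\ell$ with fibers of dimension $\ell$. Proposition \ref{linear} gives the inequality.

Let $j$ be maximal with $b(n,j)\le\ell$. The general functionals in $(R/\fm^{j+1})^*$ define a family of Gorenstein schemes of length at most $\ell$, and this family has dimension at least $N_j-\ell$. Adding reduced points, we get $\dim H_\ell\ge N_j-\ell$. Since $b(n,j+1)/b(n,j)\to1$, we have $N_j/\ell\to2^{n-1}$.
\end{proof}

\section{The cactus rank of a general cubic}\label{sec-cubic}

For cubics the relevant lengths are at most $2n+1$, and Proposition \ref{linear} is too weak. We put
\[
W(t)=1+\frac{t(t-1)(t-5)}6,\qquad G(\ell)=2+\frac{(\ell-4)(\ell-6)(\ell-8)}{48}.
\]
Then $G(2t+2)=W(t)+t$. The function $G$ is convex for $\ell\ge6$, and $G(\ell)\le\ell$ for $\ell=1,\dots,14$.

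\begin{proposition}\label{short}
For all $n,\ell\ge1$ we have $n+\dim V_\ell\le n\ell+\max\{\ell,G(\ell)\}$.
\end{proposition}

\begin{proof}
Take a stable pattern with $|D|=\ell$ and put $\omega=n+|P|-n\ell$. By Corollary \ref{stable} it suffices to show that $\omega\le\max\{\ell,G(\ell)\}$. If $\deg 1^*=0$ then $\ell=|P|=1$. If $\deg 1^*=1$ then $\ell=2$ and $|P|\le n+1$. In both cases $\omega\le1$, so assume that $\deg 1^*\ge2$.

Let $x_1,\dots,x_e$ be the variables in $D$, and let $x_1,\dots,x_c$ be those in $D^3$. Put $y=\sum_{j\ge4}|\Delta_j|$. Among the $u\in D$ of degree at least two, there is one with $u^*=1$, there are $c$ with $\deg u^*=1$, and by \eqref{fold} there are $y$ with $\deg u^*\ge2$. Thus
\[
\ell=2+e+c+y\ge 2+2c+y.
\]

\emph{Step 1.} Every free monomial $w$ belongs to one of the following classes.
\begin{itemize}
\item $w$ is divisible by some $x_a$ with $a>e$. By \eqref{cofactor}, $w/x_a\in D\setminus\{1^*\}$. There are at most $(n-e)(\ell-1)$ of these.
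\item $w$ has degree at most two and involves only $x_1,\dots,x_e$. There are at most $\binom{e+2}2$ of these.
\item $w$ has degree at least three and is divisible by some $x_a$ with $c<a\le e$. Then $s(x_a)<w$, so $w/x_a\in D\setminus\{1^*\}$. There are at most $(e-c)(c+y)$ of these.
\item $w$ is a cubic in $x_1,\dots,x_c$. There are at most $\binom{c+2}3$ of these.
\item $w$ has degree at least four and involves only $x_1,\dots,x_c$. Call their number $Q$.
\end{itemize}
Adding up and using $e\ge c$, we obtain
\begin{equation}\label{omega}
\omega\le 1-\binom e2-c^2+\binom{c+2}3+Q-cy\ \le\ W(c)+Q-cy.
\end{equation}
If $c\le1$ then $Q\le cy$ by Lemma \ref{interlace}, and $\omega\le1$. So we may assume that $c\ge2$.

\emph{Step 2.} We claim that
\begin{equation}\label{Q}
Q-cy\le y\left(\frac{c^2}{16}+\frac{(c-2)(y-1)}4\right).
\end{equation}
Fix $j\ge4$ and let $\delta=|\Delta_j|$. For $u=x_{a_1}\cdots x_{a_i}\in\Delta_j$ write $a(u)=a_1\le c$. Consider the monomials $v=x_{b_1}\cdots x_{b_i}$ that interlace $u$. They all lie in $\Delta_j$. One of them is $u$, and exactly $a(u)-1$ of them have $b_m\ne a_m$ for a single value of $m$. Let $p(u)$ be the number of the remaining ones. If $p(u)>0$ then $a(u)\ge3$.

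If $v$ is one of the remaining ones, exchange $a_m$ and $b_m$ at one position where they differ. This gives a different pair of distinct elements of $\Delta_j$ with the same product $uv$. Since different interlacing pairs have different products,
\[
\sum_{u\in\Delta_j}\bigl(a(u)-1+2p(u)\bigr)\le\binom\delta2.
\]
In Lemma \ref{interlace} we now have $a(u)\le g_1\le c$. So the contribution of degree $j$ to $Q$ is at most
\begin{multline*}
\sum_{u\in\Delta_j}(c+1-a(u))\bigl(a(u)+p(u)\bigr)\\
\le\sum_{u\in\Delta_j}\Bigl((c+1-a(u))\,a(u)-\frac{c-2}2\,(a(u)-1)\Bigr)+\frac{c-2}2\binom\delta2.
\end{multline*}
Each term of the last sum equals $c+z(c/2-z)$ with $z=a(u)-1$, so it is at most $c+c^2/16$. Summing over $j$ and using $\delta\le y$ gives \eqref{Q}.

\emph{Step 3.} Put $t=c+y/2$. Expanding both sides shows that
\[
W(c)+y\left(\frac{c^2}{16}+\frac{(c-2)(y-1)}4\right)=W(t)+\frac{y}{48}\bigl(40-(y-3c+6)^2\bigr).
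\]
If $y\ge3c+1$ then the last term is negative. If $y\le3c$ then it is at most $5y/6\le t$. Hence \eqref{omega} and \eqref{Q} give $\omega\le W(t)+t=G(2t+2)$. Since $6\le2t+2\le\ell$, convexity yields $\omega\le\max\{G(6),G(\ell)\}$, and $G(6)=2\le\ell$.
\end{proof}

\begin{theorem}\label{cubic}
A general cubic form in $n+1$ variables has cactus rank $2n+2$ if $n\ge8$. If $n\le7$ then its cactus rank is equal to its Waring rank.
\end{theorem}

\begin{proof}
Let $n\ge8$. By Example \ref{BRbound} we have $\crk(n,3)\le 2n+2$. Put $\kappa=W(n)/(2n+1)$. Then $\kappa>1$ and
\[
N_3=n(2n+1)+W(n)=(n+\kappa)(2n+1).
\]
We have
\[
W(n)-G(2n+1)=\frac{4n^2-34n+19}{16}>0,
\]
so $G(\ell)<\kappa\ell$ for $\ell=2n+1$. The same holds for $\ell\le6$, and therefore, by convexity, for all $\ell\le2n+1$. Proposition \ref{short} now gives $n+\dim V_\ell<(n+\kappa)\ell$ for $\ell\le2n+1$. By Lemma \ref{count} it follows that $\crk(n,3)>2n+1$.

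If $n=7$ then the generic Waring rank is $15$ \cite{AH1}. For $\ell\le14$, Proposition \ref{short} gives $7+\dim V_\ell\le8\ell$. Since $8\cdot14<120=N_3$, we get $\crk(7,3)=15$.

If $n\le6$ then the generic Waring rank is at most $12$. Gorenstein schemes of length at most $12$ are smoothable \cite{CJN}. So a form of cactus rank $r\le12$ lies on the $r$-th secant variety of the Veronese variety (cf.\ \cite{BB}), and the two generic ranks agree.
\end{proof}

\begin{remark}
As in Corollary \ref{anyX}, Proposition \ref{short} applies to any smooth projective variety $X$ of dimension $n$. It shows that $r=\crk(X,L)$ satisfies $h^0(X,L)\le(n+1)r+r^3/48$. For example, a general $m\times m\times m$ tensor has cactus rank at least $(\sqrt[3]{48}-o(1))\,m$.
\end{remark}

\section{Forms of odd degree in many variables}\label{sec-odd}

Throughout this section we fix $k\ge1$ and $d=2k+1$, and we let $n$ tend to infinity. All estimates are uniform in the pattern. We put
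\[
\rho=\frac{N_d}{2N_k}\sim\frac{k!}{2(2k+1)!}\,n^{k+1}.
\]
This is the number of parameters per unit of length of a compressed algebra of socle degree $d$.

\begin{notation}\label{not-odd}
Consider a stable pattern with $\ell=|D|<2N_k$. Let
\[
E=\{u\in D\mid\deg u^*>k\},\qquad C=\{u\in E\mid\deg u\le k\}.
\]
By Lemma \ref{involution}(ii), $E$ is closed under taking divisors. Put $y=|E\setminus C|$ and $\delta=N_k-|C|$. The subsets $C$, $C^*$ and $E\setminus C$ of $D$ are disjoint, so
\begin{equation}\label{budget}
2|C|+y\le\ell.
\end{equation}
In particular, $1\le\delta\le N_k$.
\end{notation}

The number $\delta$ measures how far the pattern is from being compressed. Our first estimate is useful when $\delta$ is large and the second when it is small.

\begin{lemma}\label{far}
We have $n+|P|\le\bigl(1-(\delta/N_k)^2+o(1)\bigr)\rho\,\ell$.
\end{lemma}

\begin{proof}
Let $\nu$ be the least integer with $\binom{\nu+k+1}{k+1}\ge2N_k$. Then $\nu=O(n^{k/(k+1)})=o(n)$. Call $x_a$ \emph{small} if $a\le\nu$ and \emph{large} otherwise. No product of $k+1$ large variables lies in $D$. Indeed, by stability $D$ would then contain all monomials of degree at most $k+1$ in $x_1,\dots,x_\nu$, and these are too many.

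Write a free monomial as $w=\lambda\mu$, where $\lambda$ is a product of large variables and $\mu$ is a product of small ones.

\emph{Case 1: $\deg\lambda\le2k$.} Write $\lambda=\lambda_1\lambda_2$ with $\deg\lambda_i\le k$. If some $\lambda_i$ is not in $D$ then $w/\lambda_i\in D$ by \eqref{cofactor}. There are at most $N_k\ell$ such $w$.

Otherwise, multiply $\lambda_1$ by the factors of $\mu$ one at a time. If we never leave $D$ then $w$ is a product of two elements of $D$. If we leave $D$ in passing from $u$ to $ux$, then $w=uxv$ with $x$ small, and $v\in D$ by \eqref{cofactor}. There are at most $(\nu+1)\ell^2\le2(\nu+1)N_k\ell$ such $w$. So this case contributes $o(\rho)\ell$.

\emph{Case 2: $\deg\lambda\ge2k+1$ and $\lambda$ is not squarefree.} Then $\lambda$ has a divisor $v$ of degree $k+1$ that is not squarefree, and $w/v\in D$. There are at most $nN_{k-1}\ell=o(\rho)\ell$ such $w$.

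\emph{Case 3: $\deg\lambda\ge2k+1$ and $\lambda$ is squarefree.} Fix a divisor $\lambda'$ of $\lambda$ of degree $2k+1$. It has $(2k+1)!/(k!)^2$ factorizations $\lambda'=uxv$ with $\deg u=\deg v=k$. For each of them $ux\notin D$, so $w/(ux)\in E$ by \eqref{cofactor}. Likewise $w/(vx)\in E$. As $u$ divides $w/(vx)$, we get $u\in C$.

Thus $w$ is the product of a triple in $C\times\{x_1,\dots,x_n\}\times E$ in at least $(2k+1)!/(k!)^2$ ways. By \eqref{budget} we have $|E|\le\ell-|C|$. Put $\theta=|C|/N_k$. Since $\ell<2N_k$, the number of such $w$ is at most
\[
\frac{(k!)^2}{(2k+1)!}\,n\,|C|\,(\ell-|C|)\le\frac{(k!)^2\,nN_k}{(2k+1)!}\,\theta\Bigl(1-\frac\theta2\Bigr)\ell=\bigl(\theta(2-\theta)+o(1)\bigr)\rho\,\ell.
\]
Finally, $\theta(2-\theta)=1-(\delta/N_k)^2$ and $n=o(\rho)$.
\end{proof}

\begin{lemma}\label{near}
If $n$ is sufficiently large then $|P|\le N_d-\rho\delta+ny^2$.
\end{lemma}

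\begin{proof}
By \eqref{fold} we have $\sum_{j>d}|\Delta_j|=y$. So by Lemma \ref{interlace} there are at most $ny^2$ free monomials of degree greater than $d$.

Let $u\notin C$ have degree at most $k$, and let $v\notin D$ have degree $k+1$. By \eqref{cofactor}, $uv$ is not free. There are $\delta$ choices for $u$ and at least $\binom{n+k}{k+1}-2N_k$ choices for $v$. A monomial of degree at most $d$ has at most $\binom{2k+1}{k}$ divisors of degree $k+1$. So the number of monomials of degree at most $d$ that are not free is at least
\[
\delta\,\frac{\binom{n+k}{k+1}-2N_k}{\binom{2k+1}k}=(2+o(1))\,\rho\,\delta.\qedhere
\]
\end{proof}

\begin{theorem}\label{odd}
For every $k\ge1$ there is an integer $n_0$ such that for all $n\ge n_0$ a general form of degree $2k+1$ in $n+1$ variables has cactus rank $2\binom{n+k}k$.
\end{theorem}

\begin{proof}
The upper bound is Example \ref{BRbound}. For the lower bound, let $\ell_1,\dots,\ell_m$ be positive integers with $\sum\ell_i<2N_k$. For each $i$ choose a stable pattern as in Corollary \ref{stable}, with free set $P^{(i)}$ and with invariants $\delta_i$ and $y_i$ as in Notation \ref{not-odd}. By Lemma \ref{count} it suffices to show that
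\[
T:=\sum_{i=1}^m\bigl(n+|P^{(i)}|\bigr)<N_d
\]
whenever $n$ exceeds a bound that depends only on $k$. Put $\eta=\frac{(k!)^2}{20\,(2k+1)!}$.

If $\delta_i\ge\eta N_k$ for all $i$, then Lemma \ref{far} gives
\[
T\le(1-\eta^2+o(1))\,\rho\cdot2N_k=(1-\eta^2+o(1))N_d<N_d.
\]

Otherwise we may assume that $\delta:=\delta_1<\eta N_k$. By \eqref{budget},
\[
y_1+\sum_{i\ge2}\ell_i<2N_k-2(N_k-\delta)=2\delta.
\]
We apply Lemma \ref{near} to the first pattern. For the others, Lemma \ref{interlace} gives $n+|P^{(i)}|\le2n\ell_i^2$. Since $\delta\ge1$, we obtain
\[
T\le N_d-\rho\delta+n+ny_1^2+2n\sum_{i\ge2}\ell_i^2\le N_d-\rho\delta+9n\delta^2.
\]
But $9n\delta<9\eta\, nN_k=\bigl(\frac9{10}+o(1)\bigr)\rho$. Hence again $T<N_d$.
\end{proof}

\begin{remark}\label{open}
Two natural questions remain. First, by Theorem \ref{cubic} the equality $\crk(n,3)=b(n,3)$ holds as soon as $b(n,3)$ is smaller than the generic Waring rank. We do not know whether the same is true in odd degree $d\ge5$, where we need $n$ to be large.

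Second, we do not know the exact value of $\crk(n,2k)$ when $k\ge2$ and $n$ is large. By \eqref{known} and Proposition \ref{even} it lies between $N_k$ and $N_k+N_{k-1}-c$, where $c$ is maximal with $\binom{c+1}2\le n$. It would be interesting to decide whether the relatively compressed algebras that give the upper bound are optimal.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AH1} J.\ Alexander and A.\ Hirschowitz, \emph{Polynomial interpolation in several variables}, J.\ Algebraic Geom.\ \textbf{4} (1995), 201--222.

\bibitem{AH2} J.\ Alexander and A.\ Hirschowitz, \emph{An asymptotic vanishing theorem for generic unions of multiple points}, Invent.\ Math.\ \textbf{140} (2000), 303--325.

\bibitem{BJMR} A.\ Bernardi, J.\ Jelisiejew, P.\ Macias Marques and K.\ Ranestad, \emph{On polynomials with given Hilbert function and applications}, Collect.\ Math.\ \textbf{69} (2018), 39--64.

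\bibitem{BR} A.\ Bernardi and K.\ Ranestad, \emph{On the cactus rank of cubic forms}, J.\ Symbolic Comput.\ \textbf{50} (2013), 291--297.

\bibitem{BB} W.\ Buczy\'nska and J.\ Buczy\'nski, \emph{Secant varieties to high degree Veronese reembeddings, catalecticant matrices and smoothable Gorenstein schemes}, J.\ Algebraic Geom.\ \textbf{23} (2014), 63--90.

\bibitem{CJN} G.\ Casnati, J.\ Jelisiejew and R.\ Notari, \emph{Irreducibility of the Gorenstein loci of Hilbert schemes via ray families}, Algebra Number Theory \textbf{9} (2015), 1525--1570.

\bibitem{EGOW} K.\ Efremenko, A.\ Garg, R.\ Oliveira and A.\ Wigderson, \emph{Barriers for rank methods in arithmetic complexity}, in: 9th Innovations in Theoretical Computer Science Conference, 2018.

\bibitem{Eis} D.\ Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Math.\ \textbf{150}, Springer, 1995.

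\bibitem{FR} G.-L.\ Feng and T.\ R.\ N.\ Rao, \emph{Decoding algebraic-geometric codes up to the designed minimum distance}, IEEE Trans.\ Inform.\ Theory \textbf{39} (1993), 37--45.

\bibitem{Gal} M.\ Ga{\l}\c{a}zka, \emph{Vector bundles give equations of cactus varieties}, Linear Algebra Appl.\ \textbf{521} (2017), 254--262.

\bibitem{GMR} M.\ Ga{\l}\c{a}zka, T.\ Ma\'ndziuk and F.\ Rupniewski, \emph{Distinguishing secant from cactus varieties}, Found.\ Comput.\ Math.\ \textbf{23} (2023).

\bibitem{HT} J.\ Harris and L.\ Tu, \emph{On symmetric and skew-symmetric determinantal varieties}, Topology \textbf{23} (1984), 71--84.

\bibitem{I1} A.\ Iarrobino, \emph{Compressed algebras: Artin algebras having given socle degrees and maximal length}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{285} (1984), 337--378.

\bibitem{I2} A.\ Iarrobino, \emph{Associated graded algebra of a Gorenstein Artin algebra}, Mem.\ Amer.\ Math.\ Soc.\ \textbf{107} (1994), no.\ 514.

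\bibitem{IK} A.\ Iarrobino and V.\ Kanev, \emph{Power sums, Gorenstein algebras, and determinantal loci}, Lecture Notes in Math.\ \textbf{1721}, Springer, 1999.

\bibitem{JLP} T.\ J\'ozefiak, A.\ Lascoux and P.\ Pragacz, \emph{Classes of determinantal varieties associated with symmetric and skew-symmetric matrices}, Math.\ USSR Izv.\ \textbf{18} (1982), 575--586.

\bibitem{LO} J.\ M.\ Landsberg and G.\ Ottaviani, \emph{Equations for secant varieties of Veronese and other varieties}, Ann.\ Mat.\ Pura Appl.\ \textbf{192} (2013), 569--606.

\bibitem{MMN} J.\ Migliore, R.\ M.\ Mir\'o-Roig and U.\ Nagel, \emph{Minimal resolution of relatively compressed level algebras}, J.\ Algebra \textbf{284} (2005), 333--370.

\bibitem{Sak} S.\ Sakata, \emph{Extension of the Berlekamp--Massey algorithm to $N$ dimensions}, Inform.\ and Comput.\ \textbf{84} (1990), 207--239.

\bibitem{Stu} B.\ Sturmfels, \emph{Gr\"obner bases and convex polytopes}, University Lecture Series \textbf{8}, Amer.\ Math.\ Soc., 1996.

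\end{thebibliography}

\end{document}
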